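\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

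\title{The Lavrentiev gap for maps into arbitrary closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Bethuel--Hang--Lin criterion for the density of smooth maps to
Musielak--Orlicz spaces, with no restriction on the target manifold, and we find
the limits of its validity. For the double phase integrand $t^p+a(x)t^q$ with
$a\in C^{0,\alpha}$, in dimension $m$ and for non-integer $p\in(3,m-2)$, topology
guarantees density for all targets if and only if $q<[p]+1$ and
$q/p\le 1+\alpha/m$. Thus the bound $q\le p+\alpha$, which governs bounded maps, is
not sufficient. The new Lavrentiev gap is caused by the action of the fundamental
group of the target on its second homotopy group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the approximation by smooth maps of mappings $u:M\to N$ with finite energy
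$\int_M\vp(x,|Du|)\dx$. Here $M$ is a closed connected Riemannian manifold of
dimension $m$, and $N\subset\R^\nu$ is a closed connected manifold.

For $\vp=t^p$ the answer is purely topological. Smooth maps are dense if $p\ge m$,
by Schoen \& Uhlenbeck \cite{SU}. If $1\le p<m$ and $k=[p]$ is the integer part of
$p$, the theorem of Bethuel \cite{Be} and Hang \& Lin \cite{HL} states that
$C^\infty(M,N)$ is dense in $W^{1,p}(M,N)$ if and only if
\begin{equation}\label{HL}
\pi_k(N)=0\quad\text{and $M$ has the $(k-1)$-extension property with respect to $N$.}
\end{equation}
The second condition means that, for each continuous map from the $k$-skeleton of
$M$ to $N$, the restriction to the $(k-1)$-skeleton extends continuously to $M$.
See \cite{De,BPV2} for other orders of differentiability.

Much less is known for other integrands. Orlicz spaces close to $W^{1,m}$ were
treated by Haj\l asz, Iwaniec, Mal\'y \& Onninen \cite{HIMO} and by Carozza \&
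Cianchi \cite{CC}. The model for dependence on $x$ is Zhikov's double phase integrand
\begin{equation}\label{dp}
\vp(x,t)=t^p+a(x)t^q,\qquad 1<p<q,\quad 0\le a\in C^{0,\alpha},\quad 0<\alpha\le1 .
\end{equation}
For unconstrained maps, smooth approximation is possible if $q/p\le1+\alpha/m$
\cite{ELM}. When $p\le m$, truncation of the values improves this to $q\le p+\alpha$
\cite{BGS}, and the latter bound is sharp \cite{BDS}; see \cite{HO} for recent work
on $p>m$.

The closest earlier work is by Antonini, De Filippis \& Pacchiano Camacho \cite{ADP}.
They work under a balance condition which for \eqref{dp} and $p\le m$ is
$q\le p+\alpha$. They prove density when $W^{1,\vp}(M,N)$ is close to, or contained
in, $W^{1,m}$. They also prove it, by the method of Haj\l asz \cite{Ha}, when $N$ is
$j$-connected and the upper growth exponent is less than $j+1$. This leaves open the
question of a necessary and sufficient condition for general targets. As maps into $N$
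are bounded, one would expect the topological criterion to remain valid whenever
$q\le p+\alpha$. We show that this is false, and we find the correct range.

We consider integrands $\vp:M\times[0,\infty)\to[0,\infty)$ which are measurable in
$x$, convex in $t$ and vanish at $t=0$. We assume that for some $L\ge1$ and
$1<\beta\le\gamma$,
\begin{gather}
L^{-1}\le\vp(x,1)\le L,\qquad
L^{-1}s^\beta\vp(x,t)\le\vp(x,st)\le Ls^\gamma\vp(x,t)\quad\text{for }s\ge1,\ t\ge 0,
\label{growth}\\
\vp(x,t)\le L\vp(y,t)\quad\text{whenever }1\le t\le\dist(x,y)^{-m/\beta}.\label{bal}
\end{gather}
For \eqref{dp} these hold with $\beta=p$ and $\gamma=q$ if $q/p\le1+\alpha/m$.
Condition \eqref{bal} also holds for $t^{p(x)}$ with a log-H\"older exponent, and for
all integrands independent of $x$.

\begin{theorem}\label{t1}
Let $\vp$ satisfy \eqref{growth} and \eqref{bal}, where $k<\beta\le\gamma<k+1\le m$
for an integer $k\ge1$. Then, for every $N$:
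\begin{enumerate}
\item[(i)] $W^{1,\gamma}(M,N)$ is dense in $W^{1,\vp}(M,N)$;
\item[(ii)] $C^\infty(M,N)$ is dense in $W^{1,\vp}(M,N)$ if and only if \eqref{HL} holds.
\end{enumerate}
\end{theorem}

Under \eqref{HL}, every map of finite energy is therefore a strong limit of smooth
maps whose energies converge, and the Lavrentiev phenomenon is absent. The proof
rests on a version of the Lipschitz truncation of Acerbi \& Fusco \cite{AF} which
preserves the constraint. We write $\cM$ for the centered maximal operator.

\begin{theorem}\label{t2}
Let $k<\beta\le\gamma<k+1\le m$ for an integer $k\ge1$. Let $u\in W^{1,\beta}(M,N)$
and $\Omega_\lambda=\{\cM(|Du|^\beta)>\lambda^\beta\}$. For all large $\lambda$ there
is $u_\lambda\in W^{1,\gamma}(M,N)$ such that $u_\lambda=u$ almost everywhere outside
$\Omega_\lambda$ and
\begin{equation}\label{trunc}
\fint_{B(x,r)}|Du_\lambda|^\gamma\le c\lambda^\gamma
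\qquad\text{for }x\in\Omega_\lambda,\quad r=\tfrac12\dist(x,M\setminus\Omega_\lambda).
\end{equation}
The constant $c$ is independent of $u$ and $\lambda$.
\end{theorem}

Such truncations are usually obtained by extending maps inside the target, which
requires quantitative connectivity of $N$, see \cite{HS,Zi}. We extend the identity
map of the domain instead, in a conformal metric built from $|Du|$. In this way no
property of $N$ other than compactness is used.

The next result shows that neither \eqref{bal} nor the bound $\gamma<k+1$ is an
artifact of the proof.

\begin{theorem}\label{t3}
Let $m\ge5$, $3\le p<q$ and $0<\alpha\le1$. Assume one of the following:
\begin{enumerate}
\item[(A)] $p<m$ and $q/p>1+\alpha/m$;
\item[(B)] $p<k\le q$ for some integer $k\le m-2$.
\end{enumerate}
Then there is a closed manifold $N$, with $\pi_j(N)=0$ for $3\le j\le m$, which has
the following properties.
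\begin{enumerate}
\item[(i)] For every $M$ there are $\vp$ as in \eqref{dp} and $u\in W^{1,\vp}(M,N)$
such that no sequence in $C^\infty(M,N)$ with bounded energy converges to $u$ almost
everywhere.
\item[(ii)] On a ball $B\subset\R^m$ there are $\vp$ as in \eqref{dp} and
$u_0\in C^\infty(\overline B,N)$ such that, among maps with the boundary values of $u_0$,
\[
\inf_{W^{1,\vp}_{u_0}(B,N)}\int_B\vp(x,|Dv|)\dx
<\inf_{C^\infty_{u_0}(\overline B,N)}\int_B\vp(x,|Dv|)\dx .
\]
\end{enumerate}
\end{theorem}

For this target, \eqref{HL} shows that smooth maps are dense in $W^{1,r}(M,N)$ for
every $r\ge3$. If moreover $q\le p+\alpha$, smooth maps are dense in the corresponding
unconstrained space. So the gap is explained neither by the topology nor by the weight
alone. A map into $N$ is bounded, but its lift to the universal cover need not be.
In our example the lift escapes to infinity, where small spheres represent
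exponentially large homology classes. The same construction gives a gap for a
Lipschitz variable exponent (Remark \ref{varexp}). Obstructions of a related
quantitative kind are known for noncompact targets \cite{BPV1} and for weak
approximation with integer exponents \cite{DV}.

\begin{corollary}\label{cor}
Let $p\in(3,m-2)$ be a non-integer, $q>p$ and $0<\alpha\le1$. The following are
equivalent.
\begin{enumerate}
\item[(i)] For all $M$ of dimension $m$, all $N$ and all $\vp$ as in \eqref{dp}: if
smooth maps are dense in $W^{1,r}(M,N)$ for every $r\in[p,q]$, then they are dense in
$W^{1,\vp}(M,N)$.
\item[(ii)] $q<[p]+1$ and $q/p\le1+\alpha/m$.
\end{enumerate}
The equivalence also holds for all non-integer $p\in(3,m)$, with $m\ge5$, if
$q<[p]+1$ is assumed from the start.
\end{corollary}

\begin{remark}
Some cases are not settled here. We do not decide what happens for integer $p$ when
$q/p\le 1+\alpha/m$, or, under the same bound, when $(p,q]$ contains $m-1$ or $m$.
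Theorem \ref{t1} applies for $p<3$ and for $m\le4$, but we do not prove its sharpness
there. For highly connected targets, \cite{ADP} allows a wider range of exponents than
Theorem \ref{t1}.
\end{remark}

Section \ref{s2} contains the functional setting and the filling estimate for
conformal metrics. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s3}.
Section \ref{s4}, which uses neither of them for the construction, contains the proofs
of Theorem \ref{t3} and Corollary \ref{cor}.

\section{Preliminaries}\label{s2}

\subsection{Notation}
The letter $c\ge1$ denotes a constant which may change from line to line, and
$B_r=B(0,r)$. Compact polyhedra carry piecewise Euclidean metrics. A continuous map
from a compact polyhedron to a polyhedron or a manifold is homotopic to a Lipschitz
map, relative to any subpolyhedron on which it is already Lipschitz. We use this
without further mention.

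We also use the following gluing principle, proved by looking at segments. Suppose
that a convex set contains a family of disjoint open convex sets. If a map is
$L$-Lipschitz on the closure of each of them and on the complement of their union,
then it is $L$-Lipschitz.

\subsection{Musielak--Orlicz spaces}
The space $W^{1,\vp}(M,N)$ consists of the maps $u\in W^{1,1}(M,\R^\nu)$ with values
in $N$ almost everywhere and finite energy. By \eqref{growth}, strong convergence
$u_j\to u$ is equivalent to convergence in $L^1$ together with
$\int_M\vp(x,|Du_j-Du|)\dx\to0$, see \cite{HH}. The inclusions
$W^{1,\gamma}\subset W^{1,\vp}\subset W^{1,\beta}$ are continuous. Dividing $t$ by a
constant, we deduce from \eqref{growth} and \eqref{bal} that for every $C\ge1$,
\begin{equation}\label{bal2}
\vp(x,t)\le c(C)\,\vp(y,t)\qquad\text{if }t\ge1\text{ and }t^\beta\dist(x,y)^m\le C.
\end{equation}

\subsection{Whitney triangulations}\label{whit}
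Let $Z$ be a nonempty closed subset of $\R^d$ or of $M$. Its complement has a locally
finite triangulation $\cT$ with two properties. Each top-dimensional simplex $\Delta$
satisfies $\diam\Delta\approx\dist(\Delta,Z)$. After rescaling, the stars of the
simplices are uniformly bi-Lipschitz to finitely many model complexes. One obtains
$\cT$ by subdividing Whitney cubes, see \cite{Zi}; on $M$, one first identifies $M$
with a finite cubical complex by a bi-Lipschitz map. We write $\cT^{(k)}$ for the
$k$-skeleton.

Successive radial projections from the barycenters give a retraction $\mathcal R$ onto
$\cT^{(k)}$. It is defined off the dual skeleton, which has codimension $k+1$. It is
well known (see \cite{HL,Zi}) that
\begin{equation}\label{hom}
\mathcal R\in W^{1,r}_{\rm loc},\qquad
\fint_\Delta|D\mathcal R|^r\le\frac{c}{k+1-r}\qquad\text{for }1\le r<k+1 .
\end{equation}
Composition with $\mathcal R$ is called homogeneous extension.

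The following lemma is classical, see \cite{LS}. The metric of $X$ may take the
value $\infty$.

\begin{lemma}\label{lW}
Suppose that for $1\le j\le k$, each $L$-Lipschitz map $S^{j-1}\to X$ has a
$KL$-Lipschitz extension to the closed ball. Then each $L$-Lipschitz map $f:Z\to X$
has a $c(K)L$-Lipschitz extension to $Z\cup\cT^{(k)}$.
\end{lemma}

\begin{proof}
At each vertex use the value of $f$ at a nearest point of $Z$, and then extend by
increasing dimension. The result is $cL$-Lipschitz on each simplex. Hence the estimate
holds for pairs of points one of which is in $Z$. Let $x,y\in\cT^{(k)}$. If
$\dist(x,y)\ge c^{-1}\dist(x,Z)$, pass through a point of $Z$ nearest to $x$.
Otherwise $x$ and $y$ lie in simplices of $\cT^{(k)}$ with a common point $x'$ such
that $\dist(x,x')+\dist(x',y)\le c\dist(x,y)$.
\end{proof}

\subsection{Conformal metrics}
Let $p>1$. We call a lower semicontinuous function $w:\R^n\to(0,\infty]$ with
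$\inf w>0$ \emph{$p$-admissible}, with constant $\mathsf A$, if
\begin{equation}\label{A1}
\Big(\fint_Bw^p\Big)^{1/p}\le\mathsf A\inf_Bw<\infty\qquad\text{for every ball }B.
\end{equation}
Thus $w^p$ is an $A_1$ weight. Let $d_w(x,y)$ be the infimum of $\int w\,{\rm d}s$ over
rectifiable curves from $x$ to $y$, and let $X_w=(\R^n,d_w)$. Metrics of this kind go
back to David \& Semmes \cite{DS}. Put
\[
w_t(x)=\inf_{\overline B(x,t)}w,\qquad \ell(x,s)=\int_0^sw_t(x)\,{\rm d}t .
\]

\begin{lemma}\label{lM}
Let $w$ be $p$-admissible. Then
\begin{equation}\label{dw}
\ell(x,|x-y|)\le d_w(x,y)\le c|x-y|\,(w(x)+w(y)).
\end{equation}
If $U\in W^{1,1}_{\rm loc}(\R^n,\R^\nu)$ and $|DU|\le w$ almost everywhere, then $U$
has a Lebesgue value $U^*(x)$ wherever $\ell(x,1)<\infty$. At such points,
$|U^*(x)-U^*(y)|\le c\,d_w(x,y)$.
\end{lemma}

\begin{proof}
A unit speed curve starting at $x$ lies in $\overline B(x,t)$ at time $t$, which gives
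the first inequality. For the second, average the length of the broken line
$[x,\xi]\cup[\xi,y]$ over $\xi\in B(\frac{x+y}2,|x-y|)$, and use \eqref{A1} on balls
centered at $x$ and at $y$.

By Poincar\'e's inequality and \eqref{A1}, the mean oscillation of $U$ on $B(x,s)$ is
at most $cs\,w_s(x)\le c(\ell(x,s)-\ell(x,s/2))$. Summing over dyadic radii, we find
that $U^*(x)$ exists and that $\fint_{B(x,s)}|U-U^*(x)|\le c\,\ell(x,s)$. Apply this at
$x$ and $y$ with $s=|x-y|$, and use \eqref{dw}.
\end{proof}

\subsection{Filling spheres}
The main tool for Theorem \ref{t2} is the following estimate.

\begin{proposition}\label{pF}
Let $w$ be $p$-admissible and let $1\le d<p$. Each $L$-Lipschitz map
$f:S^{d-1}\to X_w$ has a $KL$-Lipschitz extension to the closed ball, where
$K=K(n,d,p,\mathsf A)$.
\end{proposition}

Step 1 of the proof uses the averaging idea of Federer and Fleming. The subdivision of
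a Sobolev filling in Step 2 is close to an argument of Lytchak, Wenger \& Young
\cite{LWY} for H\"older extensions. In Step 4, optimal transport is used to make room
for the parts of the filling where the gradient is large.

\begin{proof}
\step{Step 0: reductions.}
The weights $w^{(j)}(x)=\min\{j,(\fint_{B(x,1/j)}w^p)^{1/p}\}$ are continuous, bounded,
and satisfy $\min\{1,\inf w\}\le w^{(j)}\le\mathsf Aw$. They are admissible with
constant $c\mathsf A$: on a ball of radius $r$, apply \eqref{A1} to the concentric ball
of radius $r+1/j$.

Suppose that the proposition holds for these weights. The corresponding extensions of
$f$ are uniformly Lipschitz for the Euclidean metric, so a subsequence converges
uniformly. If $v$ is continuous and $0\le v<w$, then $v\le w^{(j)}$ on any given
compact set for large $j$. Hence the limit maps each segment $[z,z']$ to a curve with
$\int v\,{\rm d}s\le cL|z-z'|$. Letting $v\uparrow w$, we obtain the result for $w$.

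So assume that $w$ is continuous and bounded. Then $X=X_w$ is a geodesic space,
bi-Lipschitz to $\R^n$. The best constant $K_d$ is therefore finite, and it does not
change if $w$ is multiplied by a constant. We have $K_1=1$. Let $2\le d<p$, and assume
by induction that $K_1,\dots,K_{d-1}\le c$. In this proof $c$ depends only on
$n,d,p,\mathsf A$.

For Lipschitz $F$ write $|DF|_w=w(F)|DF|$. Morrey's inequality, applied to
$d_w(F(\cdot),F(x'))$, gives
\begin{equation}\label{mor}
d_w(F(x),F(x'))\le c\diam Q\,\Big(\fint_Q|DF|_w^p\Big)^{1/p}
\end{equation}
for $x,x'$ in a ball or cube $Q\subset\R^d$.

\step{Step 1: an $L$-Lipschitz map $f:S^{d-1}\to X$ has a Lipschitz extension $F$ with
$\int_{B_1}|DF|_w^p\le cL^p$.}
Let $r>0$ be the Euclidean diameter of the image of $f$. For each $z$ there is $z'$
with $|f(z)-f(z')|\ge r/2$. By \eqref{dw} and concavity of $\ell$ in $s$, we get
$\ell(f(z),r)\le4L$.

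Since $w_{t+|x-x'|}(x')\le w_t(x)$, we have
$\ell(x',s)\le\ell(x,s)+|x-x'|w(x')$. Also $\partial_s\ell(x,s)=w_s(x)$. Define
$s(x,t)$ by $\ell(x,s(x,t))=t$. Its pointwise Lipschitz constants in $x$ and in $t$ are
then at most $w(x)/w_s(x)$ and $1/w_s(x)$. Put
\[
\sigma(z,t)=\min\{s(f(z),8Lt),r\},\qquad z\in S^{d-1},\ 0\le t\le\tfrac12 .
\]
Then $\sigma(z,0)=0$ and $\sigma(z,\frac12)=r$. Since $|Df|\le L/w(f)$, we have
$|D\sigma|\le cL/w_\sigma(f(z))$ almost everywhere.

Let $B$ be a closed ball of radius $r$ containing the image of $f$. For $\xi\in B$ set
\[
F_\xi((1-t)z)=f(z)+\frac{\sigma(z,t)}r(\xi-f(z)),\qquad F_\xi=\xi\ \text{ on }B_{1/2}.
\]
Then $|DF_\xi|\le cL/w_\sigma(f(z))$. For fixed $(z,t)$ and $\xi$ uniform in $B$, the
point $F_\xi((1-t)z)$ is uniform in a ball of radius $\sigma$ contained in
$\overline B(f(z),2\sigma)$. By \eqref{A1}, the mean of $w(F_\xi)^p$ is at most
$c\,w_\sigma(f(z))^p$. Fubini's theorem gives a suitable $\xi$.

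\step{Step 2: filling a large box.}
We claim that there is $c_1$, depending only on $n,d,p,\mathsf A$, with the following
property. Let $T\ge1$, let $f:S^{d-1}\to X$ be $T$-Lipschitz, and let
$Q=\prod_j[-n_j,n_j]$ with positive integers $n_j$ such that $\prod_jn_j\ge c_1T^d$.
Then the map $y\mapsto f(y/|y|)$ on $\partial Q$ has an extension to $Q$ with Lipschitz
constant at most
\begin{equation}\label{box}
\max\{C(T,Q),\,K_d/10\}.
\end{equation}
Here $C(T,Q)$ depends only on $T,Q,n,d,p,\mathsf A$.

Let $I=[-1,1]^d$. Step 1 gives $F:I\to X$ with $F(y)=f(y/|y|)$ on $\partial I$ and
$\int_I|DF|_w^p\le cT^p$. Divide $I$ into $R^d$ equal cubes $\tau$ and put
\[
\lambda_\tau=T+\Big(\fint_\tau|DF|_w^p\Big)^{1/p},\qquad\text{so that}\qquad
\sum_\tau\lambda_\tau^p\le cR^dT^p .
\]
Define $F'$ on $\bigcup\partial\tau$ as follows. It equals $F$ on $\partial I$ and at
the vertices. On the other faces it is obtained by optimal extensions, in order of
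increasing dimension. By \eqref{mor} and the induction hypothesis, $F'$ is
$c\lambda_\tau$-Lipschitz on $\partial\tau$.

Transfer $F'|_{\partial\tau}$ by a homothety to the boundary of a cube of side
$b_\tau$. It then extends to that cube with Lipschitz constant at most
$c_2K_d\lambda_\tau/(Rb_\tau)$, for a constant $c_2\ge1$. Let $b_\tau$ be the power of
$2$ in $[10c_2\lambda_\tau/R,\,20c_2\lambda_\tau/R)$, so that this is at most $K_d/10$.
By H\"older's inequality,
\[
\sum_\tau b_\tau^d\le cT^d,\qquad R^{-1}\le b_\tau\le cTR^{d/p-1}.
\]
As $p>d$, we can fix $R=R(T)$ so that all $b_\tau\le\frac12$. If $c_1$ is large, dyadic
cubes of sides $2b_\tau$ can be placed in $Q$ with disjoint interiors, starting with
the largest. Let $Q_\tau$ be the concentric closed cubes of sides $b_\tau$.

There is a Lipschitz map $\Psi:Q\setminus\bigcup\Int Q_\tau\to\bigcup\partial\tau$
which is the homothety $\partial Q_\tau\to\partial\tau$ on each $\partial Q_\tau$ and
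equals $y/|y|_\infty$ on $\partial Q$. Indeed, since $d\ge2$, the disc theorem
\cite[Chapter 8]{Hi} gives a diffeomorphism $Q\to I$ which is a positive diagonal
linear map near $\partial Q$ and sends each $Q_\tau$ homothetically onto the middle
half of $\tau$. Compose it with the radial projections onto the $\partial\tau$. Then
insert in a collar of $\partial Q$ a homotopy $y\mapsto\mathsf Dy/|\mathsf Dy|_\infty$,
where $\mathsf D$ runs through positive diagonal matrices.

For given $T$ and $Q$ there are only finitely many configurations of the cubes
$Q_\tau$. Hence $F'\circ\Psi$ is $C(T,Q)$-Lipschitz. Filling the $Q_\tau$ and gluing,
we obtain \eqref{box}.

\step{Step 3: truncation.}
Let $f:S^{d-1}\to X$ be $1$-Lipschitz. Take $F$ from Step 1, and put $F(x)=f(x/|x|)$
for $|x|\ge1$. For a large $\Lambda$, to be fixed, let
$E=\{\cM(|DF|_w^p)>\Lambda^p\}$. Then $E\subset B_2$ and $|E|\le c\Lambda^{-p}$. By
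\eqref{mor}, $F$ is $c\Lambda$-Lipschitz on $Z=\R^d\setminus E$. We may assume
$E\neq\emptyset$.

Let $\cT$ be a Whitney triangulation of $E$, and let $B(x_i,r_i)$ be the inscribed
balls of its $d$-simplices. They are disjoint, and $\sum r_i^d\le c\Lambda^{-p}$.
Extend $F|_Z$ to $Z\cup\cT^{(d-1)}$ by Lemma \ref{lW}, and compose with the radial
projections from the $x_i$. This gives a $c\Lambda$-Lipschitz map
\[
G:S\to X,\qquad S=\R^d\setminus\bigcup_iB(x_i,r_i/3),\qquad G=F\text{ on }Z .
\]

\step{Step 4: making room.}
Put $m_i=|B_1|r_i^d/\sum_jr_j^d$, so that $m_i\ge c^{-1}\Lambda^pr_i^d$. By Brenier's
theorem \cite{Br}, there is a convex function $\psi$ on $B_1$ whose gradient pushes
Lebesgue measure to $\sum m_i\delta_{x_i}$. The function
$\phi(x)=\sup_{y\in B_1}(x\cdot y-\psi(y))$ is convex and $1$-Lipschitz on $\R^d$, and
$|\partial\phi(x_i)|\ge m_i$. Its proximal map $h_0=({\rm id}+\partial\phi)^{-1}$
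satisfies
\begin{equation}\label{prox}
|h_0(y)-y|\le1,\qquad (h_0(y)-h_0(y'))\cdot(y-y')\ge|h_0(y)-h_0(y')|^2 .
\end{equation}
In particular it is $1$-Lipschitz. It equals $x_i$ on the convex set
$P_i=x_i+\partial\phi(x_i)$.

By John's lemma, $P_i$ contains a rectangular box with center $y_i$ and half-sides
$a_{ij}$ such that $\prod_ja_{ij}\ge c^{-1}\Lambda^pr_i^d$. Let $\eps=1/(2\sqrt d)$.
For $\Lambda$ large, choose $T=c\Lambda$ so that $G$ is $\eps T$-Lipschitz. Set
\[
n_*=\lceil c_1T^d\rceil,\qquad n_{ij}=\min\{\lceil a_{ij}/(\eps r_i)\rceil,n_*\}.
\]
Since $p>d$, we can now fix $\Lambda\le c$ so large that
$\prod_jn_{ij}\ge\min\{n_*,c^{-1}\Lambda^p\}=n_*$. Let $Q_i$ be the box with the same
center and axes and with half-sides $n_{ij}\eps r_i$. It lies within distance $r_i/2$
of $P_i$. Hence $|h_0-x_i|\le r_i/2$ on $Q_i$, and the $Q_i$ lie in the disjoint open
sets $U_i=h_0^{-1}(B(x_i,r_i))\subset B_3$.

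Let $h=h_0$ outside $\bigcup U_i$. On $U_i$ define
\begin{gather*}
h=x_i+\zeta e+(1-\zeta)r_i\mathbf n,\qquad\text{where}\\
e=h_0-x_i,\qquad \zeta=(2|e|/r_i-1)_+,\qquad
\mathbf n=\frac{y-y_i}{\max\{|y-y_i|,\eps r_i\}}.
\end{gather*}
The correction $(1-\zeta)(r_i\mathbf n-e)$, extended by zero outside $U_i$, is
$c$-Lipschitz. As the $U_i$ are disjoint, $h$ is $c$-Lipschitz.

On $U_i\setminus\Int Q_i$ we have $|\mathbf n|=1$. Moreover $e\cdot\mathbf n\ge0$, by
\eqref{prox} with $y'=y_i$. Therefore, on this set,
\[
r_i^2\ge|h-x_i|^2\ge r_i^2\big(\zeta^2/4+(1-\zeta)^2\big)\ge r_i^2/5 .
\]
So $h$ maps the complement of $\bigcup\Int Q_i$ into $S$, and
\[
h(y)=x_i+r_i\frac{y-y_i}{|y-y_i|}\qquad\text{on }\partial Q_i .
\]
Finally, interpolate linearly between $h$ and the identity on $B_5\setminus B_4$. By
\eqref{prox} the new values lie outside $B_3$, hence in $Z$.

\step{Step 5: conclusion.}
The map $G\circ h$ is $c$-Lipschitz on $\overline B_5\setminus\bigcup\Int Q_i$, and it
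equals $f(y/5)$ on $\partial B_5$. Rotate $Q_i$, rescale it by $1/(\eps r_i)$, and
replace $w$ by $w/(\eps r_i)$. The boundary values of $G\circ h$ then take the form
treated in Step 2. Only finitely many shapes of boxes occur, since $n_{ij}\le n_*$.
Thus every $Q_i$ can be filled with Lipschitz constant $\max\{c,K_d/10\}$. Gluing and
rescaling $B_5$ to $B_1$, we get $K_d\le5\max\{c,K_d/10\}$. Since $K_d$ is finite,
$K_d\le5c$.
\end{proof}

\section{Density results and absence of the Lavrentiev phenomenon}\label{s3}

\begin{proof}[Proof of Theorem \ref{t2}]
Embed $M$ in some $\R^n$, and let $\pi$ be the projection of a tubular neighborhood
onto $M$. Let $U$ be the product of $u\circ\pi$ with a cutoff function which equals $1$
near $M$. Fix $p\in(k,\beta)$ and set
\[
w=\lambda+\big(\cM(|DU|^\beta)\big)^{1/\beta}\qquad\text{on }\R^n .
\]
The theorem of Coifman \& Rochberg \cite{CR} states that $(\cM g)^\delta$ is an $A_1$
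weight for $g\in L^1$ and $0<\delta<1$, with a constant depending only on $n$ and
$\delta$. Hence $w$ is $p$-admissible, with a constant independent of $u$ and
$\lambda$. Also $|DU|\le w$ almost everywhere.

Let $Z=M\setminus\Omega_\lambda$. Tubular coordinates give
$\cM(|DU|^\beta)\le c\cM(|Du|^\beta)+c\|u\|_\infty^\beta$ on $M$. So $w\le c\lambda$ on
$Z$ if $\lambda\ge\|u\|_\infty$. By \eqref{dw}, the inclusion $Z\to X_w$ is
$c\lambda$-Lipschitz. Let $\cT$ be a Whitney triangulation of $\Omega_\lambda$.
Proposition \ref{pF} and Lemma \ref{lW} extend the inclusion to a
$c\lambda$-Lipschitz map
\[
h:Z\cup\cT^{(k)}\to X_w .
\]

Since $w\ge\lambda$, we have
$\dist(h(x),M)\le c\dist(x,Z)\le c|\Omega_\lambda|^{1/m}$. For large $\lambda$, the
image of $h$ therefore lies in an open set on which $U$ takes values in $N$. Each point
of this image is at finite $d_w$-distance from all points of $Z$. By Lemma \ref{lM},
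the map $v=U^*\circ h$ is well defined and $c\lambda$-Lipschitz. It takes values in $N$
because $N$ is closed. It equals $u$ at the Lebesgue points of $u$ in $Z$.

Define $u_\lambda=v$ on $Z$ and $u_\lambda=v\circ\mathcal R$ on $\Omega_\lambda$. By
\eqref{hom}, $\fint_\Delta|Du_\lambda|^\gamma\le c\lambda^\gamma$ for every $m$-simplex
$\Delta$. This gives \eqref{trunc}, and also
$u_\lambda\in W^{1,\gamma}(\Omega_\lambda)$.

Let $\bar v:M\to\R^\nu$ be a Lipschitz extension of $v$. Then
$|u_\lambda-\bar v|\le C\dist(\cdot,Z)$ for some $C$. Cutting off at distance $\eps$
from $Z$ and letting $\eps\to0$, we see that
$u_\lambda-\bar v\in W^{1,\gamma}_0(\Omega_\lambda)$. Hence
$u_\lambda\in W^{1,\gamma}(M,N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $u\in W^{1,\vp}(M,N)$, and let $u_\lambda$ be given by Theorem \ref{t2}, with
$\lambda\ge2$. Constants may now depend on $u$, but not on $\lambda$. The weak type
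inequality gives $\lambda^\beta|\Omega_\lambda|\le c$. Suppose that a ball $B$ either
lies in $\Omega_\lambda$ or satisfies $\fint_B|Du|^\beta>\lambda^\beta$. In both cases
$\lambda^\beta|B|\le c$, so \eqref{bal2} yields
\begin{equation}\label{freeze}
\sup_{5B}\vp(\cdot,\lambda)\le c\inf_{5B}\vp(\cdot,\lambda).
\end{equation}

Cover $\Omega_\lambda$ by balls $B_i$ as in \eqref{trunc} such that the $\frac15B_i$
are disjoint. By \eqref{growth},
$\vp(x,t)\le c\,\vp(x,\lambda)(1+(t/\lambda)^\gamma)$. So \eqref{trunc} and
\eqref{freeze} give
\[
\int_{\Omega_\lambda}\vp(x,|Du_\lambda|)\dx
\le c\sum_i|B_i|\sup_{B_i}\vp(\cdot,\lambda)
\le c\int_{\Omega_\lambda}\vp(x,\lambda)\dx .
\]

Next choose disjoint balls $B_i'$ with $\fint_{B_i'}|Du|^\beta>\lambda^\beta$ such that
the $5B_i'$ cover $\Omega_\lambda$. Let $H=\{|Du|>\lambda/2\}$. Then
$|B_i'|\le2\int_{B_i'\cap H}(|Du|/\lambda)^\beta$. On $H$ we have
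$(|Du|/\lambda)^\beta\vp(x,\lambda)\le c\,\vp(x,|Du|)$, by \eqref{growth}. Using
\eqref{freeze} again,
\[
\int_{\Omega_\lambda}\vp(x,\lambda)\dx
\le c\sum_i|B_i'|\inf_{B_i'}\vp(\cdot,\lambda)
\le c\int_H\vp(x,|Du|)\dx\xrightarrow{\lambda\to\infty}0 .
\]
Since $u_\lambda=u$ outside $\Omega_\lambda$ and $|\Omega_\lambda|\to0$, we conclude
that $u_\lambda\to u$ in $W^{1,\vp}$. This proves (i).

If \eqref{HL} holds, smooth maps are dense in $W^{1,\gamma}(M,N)$. By (i), they are
then dense in $W^{1,\vp}(M,N)$. Conversely, suppose that they are dense in
$W^{1,\vp}(M,N)$. Then every map in $W^{1,\gamma}(M,N)$ is a limit of smooth maps in
$W^{1,\beta}$. By (i) for the integrand $t^\beta$, smooth maps are dense in
$W^{1,\beta}(M,N)$. The Bethuel--Hang--Lin theorem now gives \eqref{HL}.
\end{proof}

\begin{remark}
Part (i) also holds on compact manifolds with boundary. One reflects $u$ and $\vp$ to
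the double, as in \cite{ADP}; this preserves \eqref{growth} and \eqref{bal}. On a
ball, the argument above and \cite{Be} show that smooth maps are dense if and only if
$\pi_k(N)=0$.
\end{remark}

\section{Counterexample}\label{s4}

We detect the gap by pairing a pulled-back form with a weighted cycle that passes
through the singular point. This strategy goes back to Zhikov \cite{Zh}; see
\cite{BDS,BS} for its fractal versions and for differential forms. Here the weights of
the cycle decay geometrically, while the periods of the map grow at the same rate. The
height function on a product of trees that we use is familiar from the study of
finiteness properties of groups \cite{BB}.

\subsection{Parameters and telescopes}
Put $k=3$ in case (A), and let $k$ be the given integer in case (B), so that $k\ge4$.
In both cases $k\le q$ and $k\le m-2$. Choose $0<\kappa<\theta<\theta'$ such that
\begin{equation}\label{par}
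\sigma:=q(1+\kappa)-m\ge\alpha,\qquad\text{and in case (A) also}\quad
\theta'<\frac mp-1 .
\end{equation}
In case (A) this is possible because $(m+\alpha)/q<m/p$ and $p<m$.

Let $A$ be a high power of
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, to be fixed in Lemma
\ref{lu}. Let $\mu>1$ be its larger eigenvalue and $\mathbf v$ a corresponding
eigenvector. The entries of $A$ are positive and at most $\mu$. Set
\[
\rho=\mu^{-1/(k\theta)},\qquad r_j=\rho^j,\qquad\text{so that}\qquad
\mu^{-j}=r_j^{k\theta}.
\]
From now on $c$ may depend on all these parameters and on the fixed objects
constructed below, but not on the indices $j$ and $J$.

Take a based map of $S^{k-1}\vee S^{k-1}$ to itself which induces $A$ in homology. It
is a homotopy equivalence. Let $\Sigma$ be its mapping torus, realized as a compact
$k$-dimensional polyhedron by means of a simplicial mapping cylinder. The universal
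cover $T$ of $\Sigma$ is a chain of cylinders $T_j$, $j\in\Z$. The cylinder $T_j$ has
two ends $W_j$ and $W_{j+1}$, each a wedge of two spheres, and it deformation retracts
onto $W_j$. The deck transformation $s$ maps $T_j$ to $T_{j+1}$. It acts by $A$ on
$H_{k-1}(T)=H_{k-1}(W_0)=\Z^2$.

There is a piecewise linear height function $\hgt:T\to\R$ with $\hgt\circ s=\hgt+1$,
$\hgt(W_j)=j$ and $\hgt(T_j)=[j,j+1]$. The wedge points lie on an invariant \emph{base
line}, which we identify with $\R$ by means of $\hgt$. A subscript ${\ge}j$ denotes the
part of height at least $j$. We write $\Sigma'$, $T'$, $W_j'$ for the same objects
built from $S^2\vee S^2$.

\subsection{The target}

\begin{lemma}\label{lN}
There are a closed manifold $N$ with $\pi_j(N)=0$ for $3\le j\le m$, a map
$\Phi:T_{\ge0}\to\widetilde N$ into its universal cover, a smooth $(k-1)$-form $\eta$
on $\widetilde N$ and an integer $J_0$ such that:
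\begin{enumerate}
\item[(a)] $\Phi$ is $c(1+j)$-Lipschitz on $T_j$, maps the base line to a point $o$,
and is null-homotopic on $W_0$;
\item[(b)] $\omega=d\eta$ has compact support;
\item[(c)] $\int_z\Phi^*\eta=\mu^j$ for each real Lipschitz cycle $z$ in $T_{\ge J_0}$
whose class is $\mu^j\mathbf v$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Step 1: the manifold.}
Let $b=k-2$. Let $F_2$ be the free group on $t_+,t_-$, let $\mathsf T$ be its Cayley
tree, and put $\Gamma=F_2^b$. Let $\chi:\Gamma\to\Z$ send every generator to $1$, and
extend it to a function on $\mathsf T^b$ which is affine on cubes.

Attach cells of dimension at least $4$ to $\Sigma'$ so as to kill $\pi_j$ for all
$j\ge3$. The universal cover $\mathcal E\supset T'$ of the result is a $K(\Z^2,2)$,
and $s$ acts on it. Let $h\in\Gamma$ act on $\mathsf T^b\times\mathcal E$ by
$(h,s^{\chi(h)})$. The quotient $Y$ is a fiber bundle over a finite aspherical complex,
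with fiber $\mathcal E\simeq\mathbb{CP}^\infty\times\mathbb{CP}^\infty$. Thus
$\pi_1(Y)=\Gamma$, $\pi_2(Y)=\Z^2$, and $\pi_j(Y)=0$ for $j\ge3$. By induction over the
cells of the base, $Y$ is homotopy equivalent to a complex with finite skeleta.

Take a finite polyhedron of dimension $m+1$ homotopy equivalent to the
$(m+1)$-skeleton of that complex. Embed it in $\R^{2m+4}$, and let $N$ be the boundary
of a smooth regular neighborhood. By general position, the resulting map $N\to Y$ is
$(m+1)$-connected. In particular $\pi_1(N)=\Gamma$,
$H_2(\widetilde N)=H_2(T')=\Z^2$, and $\pi_j(N)=0$ for $3\le j\le m$.

The polyhedron
\[
Y_0=\{(x,\tau)\in\mathsf T^b\times T':\ \chi(x)=\hgt(\tau)\}
\]
is $\Gamma$-invariant, has compact quotient, and has dimension at most $b+3<m$. So the
inclusion $Y_0/\Gamma\to Y$ factors through $N$ up to homotopy. We obtain an
equivariant, uniformly locally Lipschitz map $\jmath:Y_0\to\widetilde N$. If
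$\chi(x)=j$, then $\jmath(x,\cdot)$ induces on $H_2(W'_j)$ the same map as the
inclusion $W_j'\subset T'$.

\step{Step 2: the map $\Phi$.}
Embed $\R$ in $\mathsf T$ by sending $\pm j$ to $t_\pm^j$ for $j\ge0$. Then
$\R^b\subset\mathsf T^b$, and $\chi(x)=|x|_1$ on $\R^b$. Let
$O=\{y\in\R^b:|y|_1\le1\}$ and
\[
D=(\partial O\times T')\cup(O\times\R)\subset O\times T'.
\]
Define $\iota:D_{\ge0}\to\widetilde N$ by
\[
\iota(y,\tau)=\jmath(\hgt(\tau)y,\tau)\ \text{ on }\partial O\times T'_{\ge0},\qquad
\iota(y,t)=\jmath(ty,t|y|_1)\ \text{ on }O\times[0,\infty).
\]
The two formulas agree where both apply. The local Lipschitz constant of $\iota$ is at
most $c(1+\hgt)$, and $\iota$ maps $\{0\}\times[0,\infty)$ to a point $o$.

The spaces $D$ and $O\times T'$ are simply connected. By the K\"unneth formula,
$H_*(O\times T',D)$ is $\Z^2$ in degree $k$ and vanishes in the other degrees. The
relative Hurewicz theorem gives $\pi_k(O\times T',D)=\Z^2$. So the boundary map is a
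homomorphism $\partial:\Z^2\to\pi_{k-1}(D)$ with $s_*\circ\partial=\partial\circ A$.
The homology class of $\partial e$ is $\pm[\partial O]\times e$.

Up to homotopy, $T$ is obtained from its base line by attaching two orbits of
$(k-1)$-cells and two orbits of $k$-cells. The latter impose the relations $s_*e=Ae$.
Hence there is a Lipschitz map $\delta:T\to D$ which commutes with $s$, sends the base
line into $\{0\}\times\R$, and induces $\partial$ on $\pi_{k-1}$. Compose it with a
power of $s$ so that $\delta(T_{\ge j})\subset D_{\ge j}$ for all $j$, and put
$\Phi=\iota\circ\delta$.

To prove (a), it remains to check that $\Phi|_{W_0}$ is null-homotopic. For $k\ge4$
this follows from $\pi_{k-1}(N)=0$. For $k=3$ we have $\partial O=\{1\}-\{-1\}$, so
$\Phi$ induces the zero map into $H_2(\widetilde N)=\pi_2(\widetilde N)$.

\step{Step 3: the form.}
Fix $0\le\phi\in C^\infty_c(\widetilde N)$ with $\sum_{h\in\Gamma}\phi\circ h^{-1}=1$.
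For $1\le i\le b$, let $f_i$ be the part of this sum over those $h$ whose $i$-th
component is a reduced word beginning with $t_+$. The elements $h$ which contribute
near a given point form a set of bounded diameter in $\Gamma$. So $df_i$ vanishes
there, unless their $i$-th components lie in a fixed finite set. It follows that
$df_1\wedge\dots\wedge df_b$ has compact support. For the same reason, if
$x\in\R^b$, then near $\jmath(x,\tau)$ we have
\begin{equation}\label{fi}
f_i=1\ \text{ if }x_i\ge c,\qquad f_i=0\ \text{ if }x_i\le-c .
\end{equation}
Choose a closed $2$-form $\zeta$ on $\widetilde N$ with
$\langle[\zeta],\mathbf v\rangle=1$, and set
\[
\eta=f_1\,df_2\wedge\dots\wedge df_b\wedge\zeta .
\]
Then (b) holds.

Let $J_0$ be large. Each $y\in\partial O$ has a coordinate with $|y_i|\ge1/b$. So by
\eqref{fi}, $\omega$ vanishes on $\iota(\partial O\times T'_{\ge J_0})$. On
$O\times[0,\infty)$ the map $\iota$ factors through $\R^b$, while $\omega$ has degree
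$b+2$. Therefore $\iota^*\omega$ integrates to zero over every Lipschitz chain in
$D_{\ge J_0}$. By Stokes' theorem, the integral of $\iota^*\eta$ over a cycle in
$D_{\ge J_0}$ depends only on its homology class there. The inclusion
$D_{\ge J_0}\subset D$ is a homotopy equivalence. Hence the integral in (c) is a fixed
nonzero multiple of
\[
\mu^j\int_{\partial O\times z'}\iota^*\eta,
\]
where $z'$ is a real cycle in $W'_{J_0}$ whose class in $T'$ is $\mathbf v$.

On $\partial O\times W'_{J_0}$, the map $F=(f_1,\dots,f_b)\circ\iota$ takes values in
$\partial[0,1]^b$. Moreover,
$\iota^*\eta=F^*(x_1\,dx_2\wedge\dots\wedge dx_b)\wedge\iota^*\zeta$. By \eqref{fi},
the linear homotopy from $F$ to the map
\[
y\mapsto\big(\min\{1,(\tfrac12+by_i)_+\}\big)_{i=1}^b
\]
stays in $\partial[0,1]^b$. The latter map depends only on $y$ and has degree $\pm1$.
Stokes' and Fubini's theorems give
$\int_{\partial O\times z'}\iota^*\eta=\pm\langle[\zeta],\mathbf v\rangle=\pm1$.
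Multiplying $\eta$ by a constant, we obtain (c).
\end{proof}

\subsection{The singular map and the weight}
We next place the telescope in $\R^m$ so that $s$ becomes a dilation. It need not be
embedded.

\begin{lemma}\label{lP}
There are a piecewise linear map $\psi:T\to\R^m\setminus\{0\}$, a triangulation of
$\R^m\setminus\{0\}$ invariant under $x\mapsto\rho x$, an invariant subcomplex $P'$
which is a neighborhood of $P=\psi(T)$, and a locally Lipschitz map $g:P'\to T$ such that
\[
\psi\circ s=\rho\psi,\qquad g(\rho x)=s\,g(x),\qquad g\circ\psi\simeq{\rm id}_T .
\]
\end{lemma}

\begin{proof}
Let $V=(\R^m\setminus\{0\})/(x\sim\rho x)$, a compact piecewise linear manifold. Let
${\rm pr}:V\to\R/\Z$ be induced by $\log|x|/\log\rho$. We identify $\R/\Z$ with the
base circle of $\Sigma$. Choose a map $\bar\psi:\Sigma\to V$ such that
${\rm pr}\circ\bar\psi$ is homotopic to the map induced by $\hgt$.

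By general position \cite[Theorem 5.4]{RS}, we may take $\bar\psi$ piecewise linear and
nondegenerate, with its set of double points of dimension at most $2k-m\le k-2$.
Triangulate so that $\bar\psi$ is simplicial. All double points then lie in the
skeleton $\Sigma^{(k-2)}$.

We have $\pi_i(\Sigma)=0$ for $2\le i\le k-2$. So the inclusion of $\Sigma^{(k-2)}$ in
$\Sigma$ is homotopic to ${\rm pr}\circ\bar\psi$. By homotopy extension,
${\rm id}_\Sigma$ is homotopic to a map which equals ${\rm pr}\circ\bar\psi$ on
$\Sigma^{(k-2)}$. This map is constant on the fibers of $\bar\psi$. It therefore has
the form $\bar g\circ\bar\psi$, with $\bar g:\bar\psi(\Sigma)\to\Sigma$ continuous.

Since $\bar g={\rm pr}$ on the $1$-skeleton of $\bar\psi(\Sigma)$, the map $\bar g$
lifts equivariantly to the infinite cyclic covers. Extend it to a regular neighborhood
of $\bar\psi(\Sigma)$, make it Lipschitz, and take suitable lifts.
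\end{proof}

By equivariance, $|\psi|\approx r_j$ and $\Lip\psi\le cr_j$ on $T_j$. Also
$|Dg|\le c/|x|$, and $\hgt g(x)-\log|x|/\log\rho$ is bounded. Fix
$\eps\in(0,\frac12)$ such that $P'$ contains all $x\ne0$ with
$\dist(x,P)\le4\eps|x|$. For a small $r_*>0$, to be fixed in the next lemma, define
\[
a(x)=\big(\min\{2\eps|x|-\dist(x,P),\ r_*-|x|\}\big)_+^\sigma,\qquad
\cA(v)=\int a|Dv|^q\dx .
\]
The weight $a$ is a power $\sigma\ge\alpha$ of a compactly supported Lipschitz
function. So it belongs to $C^{0,\alpha}$.

\begin{lemma}\label{lu}
For suitable $A$ and $r_*$, and for every $r_\circ\in(0,r_*)$, there is a map
$\tilde u:\R^m\setminus\{0\}\to\widetilde N$ with the following properties. It is
Lipschitz on $\{|x|\ge r_\circ\}$, constant outside $B_1$, and equal to $\Phi\circ g$
on $\supp a\setminus\{0\}$. Its projection $u$ to $N$ lies in $W^{1,p}(B_2,N)$.
Moreover, $\cA(u)$ is finite and independent of $r_\circ$.
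\end{lemma}

\begin{proof}
If $u$ has the other properties, then $|Du|\le c|x|^{-1}\log(2/|x|)$ on $\{a>0\}$, and
$a\le c|x|^\sigma$. Since $m+\sigma-q=q\kappa>0$, the last assertion follows. As $u$ is
bounded, the origin is a removable singularity once $|Du|\in L^p$.

\step{Case (A).}
We construct an efficient null-homotopy of $\Phi$. Let $\widehat W_j$ be obtained by
filling the two spheres of $W_j$ with unit $3$-balls. We first define a Lipschitz map
$R:\widehat W_1\to T_0\cup\widehat W_0$ which is the identity on $W_1$.

In the $i$-th ball of $\widehat W_1$, choose $A_{1i}+A_{2i}\le2\mu$ disjoint closed
balls of radius $(C_0\mu^{1/3})^{-1}$, where $C_0\ge2$ is an absolute constant. Map
$A_{1i}$ of them onto the first ball of $\widehat W_0$ and $A_{2i}$ of them onto the
second, by orientation-preserving similarities. The class of the outer sphere in
$\pi_2(T_0)=H_2(T_0)$ is the sum of the classes of the inner spheres. So the remaining
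region can be mapped into $T_0$.

By Lemma \ref{lN}(a), $\Phi|_{W_0}$ has a Lipschitz extension $\Xi_0$ to
$\widehat W_0$. Define inductively
\[
\Xi_{j+1}=(\Phi\cup\Xi_j)\circ s^jRs^{-j}:\widehat W_{j+1}\to\widetilde N .
\]
On the unit balls, the gluing principle gives
\[
\Lip\Xi_{j+1}\le\max\{C_0\mu^{1/3}\Lip\Xi_j,\ c(1+j)\}.
\]
Since $\theta'>\theta$, we can fix $A$ so large that $C_0\mu^{1/3}\le\rho^{-\theta'}$.
Then $\Lip\Xi_j\le cr_j^{-\theta'}$.

Let $e_t$, $0\le t\le1$, be the linear contraction of each $\widehat W_j$ to its wedge
point. The space $T_0\cup\widehat W_0$ is contractible. So there is a Lipschitz map
$H_0:T_0\times[0,1]\to T_0\cup\widehat W_0$ which equals the identity at $t=0$, the map
$\hgt$ onto the base line at $t=1$, $e_t$ on $W_0$, and $R\circ e_t$ on $W_1$. Put
\[
H=(\Phi\cup\Xi_j)\circ s^jH_0s^{-j}\qquad\text{on }T_j\times[0,1].
\]
These maps agree on their common ends, by the definition of $\Xi_{j+1}$. Thus $H$ is a
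homotopy from $\Phi$ to the constant $o$, and it is $cr_j^{-\theta'}$-Lipschitz on
$T_j\times[0,1]$.

Choose $r_*<\frac14$ so that $g(P'\cap B_{3r_*})\subset T_{\ge0}$. Let $\vartheta$ be a
cutoff function with values in $[0,1]$ and $|D\vartheta|\le c/|x|$. We take
$\vartheta=0$ on $\supp a$, and $\vartheta=1$ where $\dist(x,P)\ge3\eps|x|$ or
$|x|\ge2r_*$. Set $\tilde u=H(g,\vartheta)$ on $P'\cap B_{3r_*}$, and $\tilde u=o$
elsewhere. Then $|Du|\le c|x|^{-1-\theta'}$, which lies in $L^p(B_2)$ by \eqref{par}.

\step{Case (B).}
Here $A$ is arbitrary. Since $T$ is $(k-2)$-connected, $g$ extends equivariantly to the
$(k-1)$-skeleton of $\R^m\setminus\{0\}$. Choose $r_*<\frac14$ so small that
$\Phi\circ g$ is defined on the part of $P'$ and of this skeleton which lies in
simplices meeting $\overline B_{r_*}$. Set $\tilde u=\Phi\circ g$ there.

We extend $\tilde u$ over the remaining faces of these simplices by increasing
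dimension. On the finitely many faces of simplices which meet $\{|x|\ge r_\circ\}$, we
use Lipschitz extensions. They exist because $\pi_j(N)=0$ for $k-1\le j\le m-1$. On all
other faces we use homogeneous extensions. Finally we extend from $\partial B_{r_*}$ by
a Lipschitz null-homotopy, which exists because $\pi_{m-1}(N)=0$. As $p<k$, the
estimate \eqref{hom} for the $(k-1)$-skeleton and Lemma \ref{lN}(a) give
\[
\int_{B_{r_j}\setminus B_{r_{j+1}}}|Du|^p\dx\le cj^pr_j^{m-p}
\]
for all large $j$. This is summable.
\end{proof}

\subsection{The gap}

\begin{proof}[Proof of Theorem \ref{t3}]
\step{Step 1: periods.}
Let $z_0$ be a real simplicial cycle in $W_0$ of class $\mathbf v$, and let
$z_j=s^jz_0$. The class of $z_j$ is $\mu^j\mathbf v$. Choose a real $k$-chain $Z_0$ in
$T_0$ with $\partial Z_0=z_0-\mu^{-1}z_1$, and let $Z_j=s^jZ_0$. For
$\xi\in B_1\subset\R^m$ put
\[
\psi_\xi=\psi+\tfrac\eps2|\psi|\,\xi .
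\]
For large $j$ we have $a\ge c^{-1}r_j^\sigma$ on $\psi_\xi(T_j)$. The map
$g\circ\psi_\xi$ is homotopic to the identity and changes heights by a bounded amount.
So Lemma \ref{lN}(c) gives, for all large $J$ and all $\xi$,
\begin{equation}\label{per}
\mu^{-J}\int_{z_J}(\tilde u\circ\psi_\xi)^*\eta=1 .
\end{equation}

Now let $v:B_2\to N$ be Lipschitz, and let $\tilde v$ be any lift. We have
\[
\partial\sum_{j=J}^{J'-1}\mu^{-j}Z_j=\mu^{-J}z_J-\mu^{-J'}z_{J'} .
\]
The integral of $(\tilde v\circ\psi_\xi)^*\eta$ over $z_{J'}$ tends to zero as
$J'\to\infty$, because $\tilde v$ is Lipschitz near the origin. The form $\omega$ is
bounded. So Stokes' theorem gives, for almost every $\xi$,
\begin{equation}\label{stokes}
\Big|\mu^{-J}\int_{z_J}(\tilde v\circ\psi_\xi)^*\eta\Big|
\le S_J(v,\xi):=c\sum_{j\ge J}\mu^{-j}r_j^k\int_{T_j}|Dv|^k\circ\psi_\xi .
\end{equation}

For $\tau\in T_j$, the point $\psi_\xi(\tau)$ is uniformly distributed in a ball of
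radius comparable to $r_j$. Hence
\begin{equation}\label{avg}
\fint_{B_1}|Dv|^q(\psi_\xi(\tau))\,{\rm d}\xi\le cr_j^{-m-\sigma}\cA(v)
=cr_j^{-q(1+\kappa)}\cA(v).
\end{equation}
Recall that $k\le q$, $\mu^{-j}=r_j^{k\theta}$ and $\theta>\kappa$. H\"older's
inequality therefore yields
\begin{equation}\label{key}
\fint_{B_1}S_J(v,\xi)\,{\rm d}\xi\le c\,r_J^{k(\theta-\kappa)}\cA(v)^{k/q},
\end{equation}
with $c$ independent of $v$ and $J$.

\step{Step 2: proof of (i).}
Identify $B_2$ with a coordinate ball in $M$. Extend $a$ by zero and $u$ by a constant.
Then $u\in W^{1,\vp}(M,N)$. Suppose that smooth maps $v_n$ converge to $u$ almost
everywhere and that $\sup_n\cA(v_n)<\infty$.

Fix a large $J$ and $\delta>0$, and let $E(v,\xi)=\int_{W_J}|Dv|^q\circ\psi_\xi$. By
\eqref{avg}, the mean of $E(v_n,\cdot)$ is bounded in $n$. By Fubini's theorem and
Fatou's lemma, almost every $\xi$ has the following two properties. First,
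$v_n\circ\psi_\xi\to u\circ\psi_\xi$ almost everywhere on $W_J$. Second,
\[
\liminf_{n\to\infty}\,(S_J+\delta E)(v_n,\xi)<\infty .
\]

Take a subsequence which realizes this lower limit. Since $q>k-1$, the maps
$v_n\circ\psi_\xi$ converge uniformly and weakly in $W^{1,q}$ on $W_J$. As $W_J$ is
connected, suitable lifts $\tilde v_n\circ\psi_\xi$ converge in the same way to
$\tilde u\circ\psi_\xi$. By the weak continuity of minors, the left side of
\eqref{stokes} tends to the value $1$ given by \eqref{per}. So the lower limit above
is at least $1$.

Integrate in $\xi$, apply Fatou's lemma and \eqref{key}, and let $\delta\to0$. We get
\[
1\le c\,r_J^{k(\theta-\kappa)}\sup_n\cA(v_n)^{k/q},
\]
which is false for large $J$.

\step{Step 3: proof of (ii).}
Let $J$ be large. Choose $B=B_r$ so small that all the sets $\psi_\xi(W_J)$ lie outside
$B_{2r}$, and take $u$ from Lemma \ref{lu} with $r_\circ=r/2$. Smoothing $u$ in a thin
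shell around $\partial B$, we obtain a map $u_1$ which is smooth near $\partial B$ and
satisfies $\cA(u_1)\le\cA(u)+1$. Since $\pi_{m-1}(N)=0$, the restriction
$u_1|_{\partial B}$ has a smooth extension $u_0:\overline B\to N$.

Let $v\in C^\infty_{u_0}(\overline B,N)$, and extend it by $u_1$ outside $B$. The
extension is Lipschitz, and it has a lift equal to $\tilde u$ outside $B_{2r}$. By
\eqref{per}, \eqref{stokes} and \eqref{key},
\[
1\le c\,r_J^{k(\theta-\kappa)}\cA(v)^{k/q}.
\]
Recall that $\cA(u)$ does not depend on $r_\circ$, and hence not on $J$. We can
therefore fix $J$ so large that $\cA(v)\ge\cA(u)+2$ for all such $v$. As $v=u_1$
outside $B$, this gives
\[
\int_Ba|Dv|^q\dx\ge\int_Ba|Du_1|^q\dx+1 .
\]
Replacing $a$ by $\Lambda a$, with $\Lambda>\int_B|Du_1|^p\dx$, we obtain the strict
inequality in (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If (ii) holds, then (i) follows from Theorem \ref{t1} and the Bethuel--Hang--Lin
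theorem. If (ii) fails, Theorem \ref{t3} applies, either in case (A) or in case (B)
with $k=[p]+1$. For its target, continuous maps from the $3$-skeleton of $M$, or from
any higher skeleton, extend to $M$. So smooth maps are dense in $W^{1,r}(M,N)$ for all
$r\ge3$, but they are not dense in $W^{1,\vp}(M,N)$. The last assertion uses only
case (A).
\end{proof}

\begin{remark}\label{varexp}
Let $4\le k\le m-2$ and $0<\delta<1$. Take the construction of case (B) with
$p=k-\delta$ and $q=k$, and consider the Lipschitz exponent
\[
p(x)=\max\{k-\delta,\ k-\dist(x,\supp a)\}.
\]
For large $j$ we have $k-p(x)\ge c^{-1}r_j$ on the part of
$B_{r_j}\setminus B_{r_{j+1}}$ outside $P'$. By \eqref{hom}, the integral of
$|Du|^{p(x)}$ over this shell is at most $cj^kr_j^{m-k-1}$, which is summable. On the
other hand $p(x)=k$ on $\supp a$, so a bound on $\int|Dv|^{p(x)}\dx$ gives a bound on
$\cA(v)$. By Step 2 above, smooth maps are not even sequentially weakly dense in
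$W^{1,p(\cdot)}(M,N)$. This happens although \eqref{bal} holds, the exponent has
arbitrarily small oscillation, and smooth maps are dense in $W^{1,r}(M,N)$ for every
value $r$ that it takes.
\end{remark}

\end{document}
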